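# Bisognano–Wichmann entanglement Hamiltonian for free fermions in a general trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground state of $N$ free fermions in a smooth one-dimensional potential well and the reduced density matrix of a half-line. We prove that it lies within trace distance $O(N^{-1+\delta})$, for every $\delta>0$, of the Gibbs state of a local Hamiltonian. This Hamiltonian is the physical one, deformed by the inverse temperature of curved-space conformal field theory. No exactly commuting operator is needed. The exponent $1$ is optimal for a generic cut, and no other temperature profile gives a vanishing distance. The low-lying entanglement levels and the entanglement entropy are reproduced with the same power of $N$.

## I. Introduction

The reduced density matrix of a subsystem $A$ can be written as $\rho_A=e^{-\mathcal H}/Z$, which defines the entanglement Hamiltonian (EH) [1]. For a half-space in a relativistic theory, the Bisognano–Wichmann (BW) theorem identifies $\mathcal H$ with the energy density weighted by a linear inverse temperature [2]. Conformal field theory (CFT) extends this to finite systems [3] and, through a curved background metric [4], to inhomogeneous ones [5]. For nonrelativistic particles these formulas are predictions, and one has to ask in which sense they hold.

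The known answers rely on an operator that commutes exactly with the correlation kernel, as in time and band limiting [6–8]. Bonsignori and Eisler [9] showed that, for the harmonic trap and the gradient chain, this operator has the form predicted by CFT. They found numerically that it reproduces the low-lying entanglement spectrum, and they left general potentials as an open problem. Their approach has since been applied to chains built on orthogonal polynomials [10] and to self-similar dynamics [11]. For the homogeneous half-line, Eisler showed that the BW form is exact [12].

For general potentials, the rigorous results we know of concern leading logarithmic asymptotics. Deleporte and Lambert obtained the particle-number variance and entropy bounds [13]. Ma and Zheng obtained the leading entropy and the mean density of entanglement levels for subsystems inside the bulk [14]. These results do not determine individual levels, eigenfunctions or the state.

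Here we prove that the CFT ansatz gives the entire reduced state, in trace norm, for every smooth single well. The reason is that the CFT inverse temperature is the first harmonic of the classical motion at the Fermi energy. The deformed Hamiltonian therefore commutes with the Fermi projection up to $O(1/N)$, and we show that this is enough.

Section II recalls the CFT prediction and Section III defines the model. The main theorem is proved in Section IV and its optimality in Section V. A discussion follows in Section VI, and four appendices contain the technical estimates.

## II. CFT approach

Let the Fermi velocity $v(x)$ be positive on $(x_-,x_+)$, and cut the system at an interior point $x_0$. Set
$$
\tilde x(x)=\int_{x_-}^x\frac{dy}{v(y)},\qquad \omega=\frac{\pi}{\tilde x(x_+)},\qquad \tilde x_0=\tilde x(x_0),\qquad v_0=v(x_0).
$$
CFT predicts that the EH of the region $x>x_0$ is $2\pi$ times the physical energy density, weighted by [5,9,10]
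$$
\beta(x)=\frac{\cos\omega\tilde x_0-\cos\omega\tilde x(x)}{\omega\sin\omega\tilde x_0}. \tag{1}
$$
This is the function called $\tilde\beta$ in [9]. We use (1) only as a definition. It satisfies $\beta(x_0)=0$, $\beta'(x_0)=1/v_0$ and $\beta>0$ on $(x_0,x_+]$.

For particles of unit mass in a potential $V$ one has $v^2=2(\mu-V)$. Then $\tilde x$ is the time of flight and $\omega$ is the frequency of the Fermi orbit. Since $\partial_{\tilde x}=v\,\partial_x$, the function
$$
r=v^2\beta''-V'\beta'+\omega^2\beta-\omega\cot\omega\tilde x_0 \tag{2}
$$
vanishes on $[x_-,x_+]$.

The weight is smooth up to simple turning points. Indeed, near $x_-$ the function $\tilde x$ is $\sqrt{x-x_-}$ times a smooth function, and $\cos\omega\tilde x$ is entire in $\tilde x^2$. The same argument applies at $x_+$.

## III. Models and methods

### A. Fermi gas in a single well

Let
$$
H=-\tfrac{\hbar^2}{2}\partial_x^2+V(x),\qquad H\psi_n=E_n\psi_n,\quad n=0,1,\dots,
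$$
with real normalized $\psi_n$. We fix $\mu$ and make the following assumptions.

- $V$ is smooth, $V$ and its derivatives grow at most polynomially, and $V\ge c|x|^a-C$ for some $a>0$.
- $\{V\le\mu\}=[x_-,x_+]$, with $V<\mu$ in the interior and $V'(x_\pm)\neq0$.

No symmetry, convexity or analyticity is required. We write $v^2=2(\mu-V)$ on the whole line, and take the limit $N\to\infty$ with
$$
\hbar=\frac1{\pi N}\int_{x_-}^{x_+}v\,dx. \tag{3}
$$
A trap $x^{2p}$ with $\hbar=1$ reduces to this setting by rescaling $x$.

Fix $x_0\in(x_-,x_+)$ and $A=(x_0,\infty)$. Let $P$ project onto $\psi_0,\dots,\psi_{N-1}$, and let $Q$ be multiplication by the indicator of $A$. The state $\rho_A$ is Gaussian with correlation operator $K=QPQ$ on $L^2(A)$ [15]. The eigenvalues of $K$ are $\zeta_k=f(\varepsilon_k)$, where $f(\lambda)=1/(1+e^\lambda)$ and $\varepsilon_k$ are the entanglement levels.

### B. The BW ansatz

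Extend (1) to any smooth function on $\mathbb R$ whose derivatives are bounded and which satisfies $\inf_{x\ge x_+}\beta>0$. Define the differential expression
$$
D=\frac{2\pi}{\hbar}\Big[-\frac{\hbar^2}{2}\partial_x\beta\,\partial_x+\beta(V-\mu)\Big]
=\frac\pi\hbar\{\beta,H-\mu\}+\frac{\pi\hbar}{2}\beta''. \tag{4}
$$
Let $D_A$ be its Friedrichs realization on $L^2(A)$. Its boundary condition is $\beta y'\to0$ at $x_0$, so its domain contains the restrictions of Schwartz functions. Its spectrum is discrete, with eigenvalues $\lambda_k$ and real eigenfunctions $\phi_k$ that are $C^1$ up to $x_0$.

The state $\rho_{BW}$ is the Gibbs state, at unit temperature, of the second quantization of $D_A$. Its correlation operator is $f(D_A)$. For the harmonic trap, $\beta=(x-x_0)/v_0$ and $D_A$ is the operator of [9].

### C. Standard estimates

Constants $c,C>0$ do not depend on $N$, which is taken large. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms. We use four known facts.

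**(i) Bohr–Sommerfeld rule** [16]. For $E_n$ in a fixed neighbourhood of $\mu$,
$$
\int\sqrt{2(E_n-V)_+}\,dx=\pi\hbar(n+\tfrac12)+O(\hbar^2).
$$
With (3), this gives $E_{N+j}=\mu+\hbar\omega(j+\frac12)+O(\hbar^2)$ for fixed $j$, and $\mu-E_n\ge c\hbar(N-n)$ for all $n<N$.

**(ii) Agmon decay** [17]. If $g$ is smooth, polynomially bounded and zero on $[x_-,x_+]$, then $\|g\psi_n\|=O(\hbar^\infty)$ uniformly for $n<N$. Indeed, $g=O(\hbar^\infty)$ within distance $\hbar^{1/2}$ of the interval, and further away $\psi_n$ is damped by $e^{-c\hbar^{-1/4}}$.

**(iii) Counting.** Both $H$ and $D_A$ have at most $C((1+|\lambda|)/\hbar)^C$ eigenvalues below $\lambda$. This follows from Neumann bracketing on unit intervals. On the interval adjacent to $x_0$ one compares with $-\partial_x(x-x_0)\partial_x$, which is a multiple of the radial Laplacian of a disk.

**(iv) Gaussian states.** For number-conserving Gaussian states with trace-class correlation operators,
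$$
\|K-K'\|\le\|\rho_K-\rho_{K'}\|_1\le2\|K-K'\|_1. \tag{5}
$$
The lower bound follows by measuring the occupation of one mode. The upper bound is due to Bittel, Mele, Eisert and Leone [18]. They prove it for finitely many modes, and it extends by finite-rank approximation.

## IV. Entanglement Hamiltonian for a general trap

**Theorem 1.** *For every $\delta>0$ there is a constant $C_\delta$ such that*
$$
\|K-f(D_A)\|_1\le C_\delta N^{-1+\delta},\qquad \|\rho_A-\rho_{BW}\|_1\le2C_\delta N^{-1+\delta}.
$$

By (5), it suffices to prove the first bound.

### A. An almost commuting operator

**Lemma 1.** *The operator $R=(1-P)DP$ satisfies $\|R\|_2\le C\hbar$.*

*Proof.* Write $g_{mn}=\langle\psi_m,g\psi_n\rangle$. Throughout, $n<N\le m$ and $\Delta=E_m-E_n$.

If $g$ has bounded derivatives, then $\|[H,g]\psi_n\|\le C\hbar$. By (i), $\sum_{m\ge N}|g_{mn}|^2\le C(N-n)^{-2}$, and hence
$$
\|(1-P)gP\|_2\le C. \tag{6}
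$$
A direct computation gives
$$
[H,[H,\beta]]=-\hbar^2\Big(\{\beta'',H-\mu\}+v^2\beta''-V'\beta'+\tfrac{\hbar^2}{4}\beta''''\Big).
$$
Taking matrix elements and using (2),
$$
(\Delta^2-\hbar^2\omega^2)\,\beta_{mn}=-\hbar^2\Big[(E_m+E_n-2\mu)\beta''_{mn}+r_{mn}+\tfrac{\hbar^2}{4}\beta''''_{mn}\Big]. \tag{7}
$$
On the other hand, (4) gives
$$
D_{mn}=\tfrac\pi\hbar(E_m+E_n-2\mu)\beta_{mn}+\tfrac{\pi\hbar}2\beta''_{mn}.
$$

For $(m,n)\ne(N,N-1)$, fact (i) gives $\Delta\ge\frac32\hbar\omega$. Since $|E_m+E_n-2\mu|\le\Delta$, Eq. (7) implies
$$
|D_{mn}|\le C\big(\hbar|\beta''_{mn}|+|r_{mn}|+\hbar^2|\beta''''_{mn}|\big).
$$
By (6) and (ii), these entries contribute $O(\hbar)$ to $\|R\|_2$. For the remaining entry, $E_N+E_{N-1}-2\mu=O(\hbar^2)$, so $D_{N,N-1}=O(\hbar)$. ∎

Let $\phi$ be an eigenfunction of $D_A$ with eigenvalue $\lambda$, extended by zero. Each $Q\psi_n$ lies in the domain of $D_A$, so $\lambda P\phi=(DP)^*\phi=PDP\phi+R^*\phi$. Subtracting this from $DP\phi=PDP\phi+R\phi$ gives
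$$
(D-\lambda)P\phi=(R-R^*)\phi. \tag{8}
$$

### B. Comparison near the cut

Equation (8) shows that $K\phi$ is an approximate eigenfunction of $D_A$. We shall identify it by looking close to the cut, where the gas is nearly homogeneous.

Introduce $X=v_0(x-x_0)/\hbar$ and rescale functions unitarily. Then
$$
D=-\pi(\partial_Xb\,\partial_X+bw),\qquad \frac{2(H-\mu)}{v_0^2}=-\partial_X^2-w,\qquad b=\frac{v_0^2\beta}{\hbar},\quad w=\frac{v^2}{v_0^2}. \tag{9}
$$
Fix $0<\sigma<1/4$ and put $\Lambda=\hbar^{-\sigma}$. Below, $M$ denotes exponents that are independent of $\sigma$. We call a smooth function $u(X)$ a *probe* if it is supported in $[\Lambda^2,\Lambda^2+2\pi]$ and $|\partial_X^ju|\le C_j\Lambda$ for all $j$. Define
$$
G(\lambda)=\prod_{j=0}^{J-1}\big(\lambda^2+\pi^2(2j+1)^2\big). \tag{10}
$$

The next three lemmas are proved in Appendices A, B and C.

**Lemma 2.** *For a sufficiently large fixed $J$, every probe satisfies*
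$$
\|(K-f(D_A))\,G(D)u\|\le C\hbar\Lambda^M .
$$

**Lemma 3.** *There are two real probes $u_c,u_s$ with the following property. For $|\lambda|\le\Lambda$ and every real $y$ in the domain of $D_A$ that is $C^1$ up to $x_0$,*
$$
\|y\|\le C\Lambda\big(|\langle u_c,y\rangle|+|\langle u_s,y\rangle|+\|(D-\lambda)y\|\big).
$$

Let $\Pi_-$, $\Pi_0$ and $\Pi_+$ be the spectral projections of $D_A$ on $(-\infty,-\Lambda)$, $[-\Lambda,\Lambda]$ and $(\Lambda,\infty)$.

**Lemma 4.** *Both $\|P\Pi_+\|_2$ and $\|(1-P)\Pi_-\|_2$ are $O(\hbar^\infty)$.*

### C. Proof of Theorem 1

We first bound the rank of $\Pi_0$. Any three eigenfunctions have a normalized combination orthogonal to $u_c$ and $u_s$. By Lemma 3, their eigenvalues cannot all lie within $c/\Lambda$ of one point of $[-\Lambda,\Lambda]$. Thus $\operatorname{rank}\Pi_0\le C\Lambda^2$.

Now take a normalized eigenfunction $\phi$ with eigenvalue $|\lambda|\le\Lambda$, and set $y=(K-f(\lambda))\phi$. By (8) and Lemma 1,
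$$
\|(D-\lambda)y\|\le C\hbar .
$$
Define the polynomial $G_\lambda$ by $G(s)-G(\lambda)=(s-\lambda)G_\lambda(s)$. For every probe $u$,
$$
G(\lambda)\langle u,y\rangle=\big\langle(K-f(D_A))G(D)u,\phi\big\rangle-\big\langle G_\lambda(D)u,(D-\lambda)y\big\rangle .
$$
The first term is bounded by Lemma 2. In the second, $\|G_\lambda(D)u\|\le C\Lambda^M$. Since $G(\lambda)\ge1$, we obtain $|\langle u,y\rangle|\le C\hbar\Lambda^M$.

Lemma 3 then gives $\|y\|\le C\hbar\Lambda^M$. Summing over the eigenfunctions in the window,
$$
\|(K-f(D_A))\Pi_0\|_1\le C\hbar\Lambda^M .
$$

Outside the window we use
$$
\|K\Pi_+\|_1\le\|P\|_2\|P\Pi_+\|_2,\qquad \|(1-K)\Pi_-\|_1\le\|(1-P)\Pi_-\|_2\|\Pi_-\|_2 .
$$
Both are $O(\hbar^\infty)$ by Lemma 4 and (iii). So are $\|f(D_A)\Pi_+\|_1$ and $\|(1-f(D_A))\Pi_-\|_1$, again by (iii). Choosing $\sigma$ with $M\sigma\le\delta$ completes the proof. ∎

### D. Spectrum and entropy

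**Corollary.** *Order both $\varepsilon_k$ and $\lambda_k$ increasingly. For every $\delta>0$,*
$$
|\varepsilon_k-\lambda_k|\le C_\delta\,e^{|\lambda_k|}N^{-1+\delta}\quad\text{whenever }|\lambda_k|\le(1-2\delta)\ln N .
$$
*The von Neumann entropies satisfy $|S(\rho_A)-S(\rho_{BW})|\le C_\delta N^{-1+\delta}$.*

*Proof.* Lidskii's inequality gives $\sum_k|\zeta_k-f(\lambda_k)|\le\|K-f(D_A)\|_1$. The first claim follows by inverting $f$, since $|f'(\lambda)|\ge e^{-|\lambda|}/4$.

For the second, note that the binary entropy is Hölder continuous of every order $1-\gamma<1$. Apply Hölder's inequality to the indices that are among the first $N$ or have $\lambda_k\le N$. By (iii) there are at most $N^C$ of them, so they contribute at most $C_\gamma N^{C\gamma}\|K-f(D_A)\|_1^{1-\gamma}$. All other indices have $\zeta_k=0$ and contribute $O(N^{-\infty})$ in total. Taking $\gamma$ small gives the claim. ∎

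## V. Optimality of the ansatz

Neither the profile nor the exponent in Theorem 1 can be changed.

**Theorem 2.**

*(a) In (4), replace $\beta$ by a fixed smooth weight $\hat\beta$ that is positive on $A$, and replace $\mu$ by $\mu+\nu\hbar$ with fixed real $\nu$. Let $\hat D$ be any self-adjoint realization on $L^2(A)$ that has a Gibbs state $\hat\rho$. If $\liminf\|\rho_A-\hat\rho\|_1=0$, then $\hat\beta=\beta$ on $[x_0,x_+]$ and $\nu=0$.*

*(b) If $V'(x_0)\ne0$ or $\beta''(x_0)\ne0$, then $\liminf N\|\rho_A-\rho_{BW}\|_1>0$.*

*Proof of (a).* By (5) and Theorem 1, $\|f(\hat D)-f(D_A)\|\to0$ along a subsequence. The function $(\lambda-i)^{-1}$ is a continuous function of $f(\lambda)\in[0,1]$. Hence
$$
Y=(\hat D-i)^{-1}-(D_A-i)^{-1}
$$
tends to zero in norm along this subsequence.

For $a\in C_c^\infty(x_0,x_+)$, put $u_a=a\,e^{i\int v\,dx/\hbar}$. Then
$$
\hat Du_a=-\pi\big[2i\hat\beta v\,a'+i(\hat\beta v)'a+2\nu\hat\beta a+O(\hbar)\big]e^{i\int v\,dx/\hbar}.
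$$
The same formula holds for $Du_a$, with $\beta$ and $\nu=0$. Both vectors stay bounded as $\hbar\to0$, so
$$
\langle u_{a_1},(D-\hat D)u_{a_2}\rangle=\langle(D+i)u_{a_1},Y(\hat D-i)u_{a_2}\rangle\to0 .
$$
The two first-order operators acting on $a$ must therefore coincide. The coefficient of $a'$ gives $\hat\beta=\beta$, and the coefficient of $a$ then gives $\nu=0$. ∎

Part (b) is proved in Appendix D.

By (2), the weight $\beta$ is linear on $[x_0,x_+]$ only if $V$ is quadratic there. Part (a) thus shows that the linear weight of [9] fails in trace norm for every other potential. It also shows that the chemical potential has to lie midway between the last filled and the first empty level.

## VI. Discussion

For the harmonic trap, Theorem 1 proves the asymptotic exactness observed numerically in [9]. For all other single wells it answers the question on general potentials raised there, in the continuum. The result concerns the full many-body state. Every bounded observable in $A$ is therefore reproduced by one local Hamiltonian, with an error $O(N^{-1+\delta})$ relative to its norm. We do not claim that $\mathcal H-D_A$ is small on modes with large $|\lambda_k|$, which are almost certainly filled or empty.

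Several cases are not covered. The cut is fixed in the bulk, so the edge regime is excluded, as are lattice chains, hard walls and Fermi seas with several components. The factor $N^\delta$ is probably not sharp. Finally, Theorem 2(b) leaves room for faster convergence at the centre of a symmetric well.

## Appendix A: Comparison with the homogeneous gas

In this appendix $\partial=\partial_X$. Let $H_0=-\partial^2-1$, let $P_0$ project onto momenta $|p|<1$, and put $D_0=-\pi(\partial X\partial+X)$.

**Smooth vectors.** The functions $\ell_n=\sqrt2\,e^{-X}L_n(2X)$ form an orthonormal basis of $L^2(0,\infty)$. They diagonalize $\mathcal N=-\partial X\partial+X$, with eigenvalues $2n+1$. The Laguerre recurrence gives
$$
D_0\ell_n=\pi\big[(n+1)\ell_{n+1}+n\,\ell_{n-1}\big].
$$
By Carleman's criterion this Jacobi matrix is essentially self-adjoint, and $D_0$ also denotes its closure.

The operators $X$, $X\partial$ and $\partial X\partial$ are tridiagonal in this basis, with entries $O(n)$. A product of $s$ of them is therefore bounded by $C\mathcal N^s$. The entries of $[\mathcal N^{2s},D_0]$ are $O(n^{2s})$, so Gronwall's inequality gives
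$$
\|\mathcal N^se^{itD_0}u\|\le e^{c_s|t|}\|\mathcal N^su\|. \tag{A1}
$$
(To justify the differentiation, replace $\mathcal N$ by $\min(\mathcal N,n_0)$ and let $n_0\to\infty$.)

**The homogeneous identity.** We need the following result of Eisler [12], and include a short proof:
$$
QP_0Q=f(D_0). \tag{A2}
$$
The functions $e_\alpha=e^{-X\tan\alpha}/\cos\alpha$ satisfy $D_0e_\alpha=\pi\partial_\alpha e_\alpha$. Hence $e^{itD_0}e_\alpha=e_{\alpha+i\pi t}$. For $\alpha,\alpha'\in(0,\pi/2)$ and $\gamma=\alpha+\alpha'$,
$$
\langle e_\alpha,e^{itD_0}e_{\alpha'}\rangle=\frac1{\sin(\gamma+i\pi t)}=\frac1\pi\int e^{it\lambda}e^{\gamma\lambda/\pi}f(\lambda)\,d\lambda .
$$
The $e_\alpha$ span a dense subspace, so $D_0$ has absolutely continuous spectrum. Moreover,
$$
\langle e_\alpha,f(D_0)e_{\alpha'}\rangle=\frac1\pi\int e^{\gamma\lambda/\pi}f(\lambda)^2d\lambda=\frac{\pi-\gamma}{\pi\sin\gamma}.
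$$
This equals
$$
\langle e_\alpha,P_0e_{\alpha'}\rangle=\frac1{2\pi\cos\alpha\cos\alpha'}\int_{-1}^1\frac{dp}{(\tan\alpha-ip)(\tan\alpha'+ip)},
$$
which proves (A2).

**Proof of Lemma 2.** Write $\approx$ for equality up to $O(\hbar\Lambda^M)$ in norm, and $\langle X\rangle=(1+X^2)^{1/2}$. Taylor's formula gives, for some integer $m$,
$$
|b-X|\le C\hbar X^2,\qquad|b'-1|\le C\hbar|X|,\qquad|w-1|\le C\hbar|X|\langle X\rangle^m. \tag{A3}
$$
On the support of a probe $u$, all derivatives of $b-X$ and $w-1$ are $O(\hbar\Lambda^M)$. Hence $F(D)u\approx F(D_0)u$ for each fixed polynomial $F$. Put $u_1=G(D_0)u$.

*Step 1: $u_1$ vanishes at the Fermi points.* In momentum space, $D_0=-i\pi[(1-p^2)\partial_p-p]$. It maps $(p\mp1)^j$ to $\pm i\pi(2j+1)(p\mp1)^j$ plus higher powers. By (10) and the Cayley–Hamilton theorem, the Fourier transform of $u_1$ vanishes to order $J$ at $p=\pm1$.

Solve $H_0^Ju_2=u_1$ with zero data on the left. The vanishing just shown makes $u_2$ zero on the right as well. Thus $u_2$ is supported in $[\Lambda^2,\Lambda^2+2\pi]$, and its derivatives are $O(\Lambda^M)$.

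*Step 2: replacing $P$ by $P_0$.* Let $H_1=-\partial^2-w$, so that $P$ is its negative spectral projection. Define $h_1(E)=E^J$ for $E<0$ and $h_1(E)=0$ for $E\ge0$, and cut it off smoothly below the spectra of $H_0$ and $H_1$. Its Fourier transform is $O(\langle t\rangle^{-J-1})$. Duhamel's formula and (A3) give
$$
\|(e^{itH_1}-e^{itH_0})u_2\|\le C\hbar\Lambda^M\langle t\rangle^{m+2}.
$$
For $J\ge m+3$ we can integrate over $t$ and obtain
$$
Pu_1\approx PH_1^Ju_2=h_1(H_1)u_2\approx h_1(H_0)u_2=P_0u_1 .
$$
Together with (A2), this gives $KG(D)u\approx f(D_0)u_1$.

*Step 3: replacing $D_A$ by $D_0$.* By (A3),
$$
\|(D_A-D_0)y\|\le C\hbar\|\mathcal N^{m+2}y\| .
$$
This holds first for finite Laguerre sums, and then by closure on the domain of $\mathcal N^{m+2}$.

Put $\tilde G(\lambda)=(\lambda^2+\pi^2(2J+1)^2)^{J+1}$ and $h=fG/\tilde G$. The zeros of $G$ cancel the poles of $f$ nearest to the real axis. So $h$ is holomorphic and $O(|\lambda|^{-2})$ for $|\operatorname{Im}\lambda|\le2\pi J$, and its Fourier transform is $O(e^{-2\pi J|t|})$.

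Choose $2\pi J>c_{m+2}$. Duhamel's formula and (A1) then give
$$
f(D_A)G(D)u=h(D_A)\tilde G(D)u\approx h(D_A)\tilde G(D_0)u\approx h(D_0)\tilde G(D_0)u=f(D_0)u_1 .
$$
Comparison with Step 2 proves the lemma. ∎

## Appendix B: Propagation estimate

Lemma 3 is an elementary one-dimensional version of the control estimates near hyperbolic points studied in [19,20]. Set $x_0=0$, $e=\hbar\lambda/\pi$ and $g=-(D-\lambda)y/\pi$. Then
$$
\hbar^2(\beta y')'+(\beta v^2+e)y=\hbar g. \tag{B1}
$$
Let $x_1=\hbar\Lambda^2/v_0$. Fix $\tau>0$ so small that $x_2=x_+-\tau>0$ and $V'>0$ on $[x_2,x_++2\tau]$.

The function $\eta=\sqrt\beta\,y$ satisfies
$$
\hbar^2\eta''+q\eta=\frac{\hbar g}{\sqrt\beta},\qquad q=v^2+\frac e\beta-\hbar^2\frac{(\sqrt\beta)''}{\sqrt\beta}. \tag{B2}
$$
On $[x_1,x_++2\tau]$ one has $q-v^2=O(\hbar\Lambda/x)$ and $(q-v^2)'=O(\hbar\Lambda/x^2)$. The energy $\mathcal E=\hbar^2\eta'^2+q\eta^2$ obeys
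$$
\mathcal E'=q'\eta^2+2\hbar\eta'g/\sqrt\beta. \tag{B3}
$$
Write $\mathcal E_1=\mathcal E(x_1)$. We bound $y$ in terms of $\mathcal E_1$ on three regions.

**Near the cut.** Put $z=\hbar\beta y'$ and
$$
\mathcal F=z^2+\beta(\beta v^2+e)y^2+\hbar\beta'zy .
$$
Equation (B1) gives
$$
\mathcal F'=\frac{\beta'}\beta z^2+\beta(\beta v^2)'y^2+\hbar\beta''zy+(2z+\hbar\beta'y)g .
$$
Here $\mathcal F(0)=0$ and $\mathcal F(x_1)\le Cx_1\mathcal E_1$. On $[0,x_1]$, both $\beta'$ and $(\beta v^2)'$ are bounded below by a positive constant. Let
$$
I=\int_0^{x_1}\Big(\frac{z^2}{\beta}+\beta y^2\Big),\qquad I_0=\int_0^{x_1}y^2 .
$$
Integrating $\mathcal F'$ and absorbing the term with $\beta''$ gives
$$
I\le C\big(x_1\mathcal E_1+(\sqrt{x_1I}+\hbar\sqrt{I_0})\|g\|\big).
$$
The identity $\hbar\int_0^{x_1}\beta'y^2=\hbar\eta(x_1)^2-2\int_0^{x_1}zy$ gives $\hbar I_0\le C(\hbar\mathcal E_1+I)$. Combining the two bounds, $I\le Cx_1(\mathcal E_1+\|g\|^2)$, and therefore
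$$
I_0\le C\Lambda^2(\mathcal E_1+\|g\|^2).
$$

**In the bulk.** On $[x_1,x_2]$ we have $q\ge c$, $\int|q'|\le C$ and $\int dx/\beta\le CL$, where $L=\ln(1/\hbar)$. Gronwall's inequality applied to (B3) gives $\mathcal E\le C(\mathcal E_1+L\|g\|^2)$ on this interval. Hence
$$
\int_{x_1}^{x_2}y^2\le CL(\mathcal E_1+L\|g\|^2).
$$

**At and beyond the turning point.** For a real cutoff $\chi$, multiplying (B1) by $\chi^2y$ gives
$$
\int\Big[\hbar^2\beta\,((\chi y)')^2-(\beta v^2+e)\chi^2y^2\Big]=\hbar^2\int\beta\chi'^2y^2-\hbar\int\chi^2gy. \tag{B4}
$$
We apply this once with a cutoff supported in the forbidden region, and once with a compactly supported cutoff. The results are
$$
\int_{x_++\tau}^\infty(\hbar^2\beta y'^2+y^2)\le C(\hbar^2\|y\|^2+\hbar\|g\|\|y\|),\qquad
\int_{x_2}^{x_++2\tau}\hbar^2\eta'^2\le C(\|y\|^2+\|g\|^2).
$$
Now take $\chi\ge0$ equal to $1$ on $[x_2,x_++\tau]$ and zero beyond $x_++2\tau$. Integrate $(\chi\mathcal E)'$ from $x_2$ to infinity, using (B3) and $-q'\ge c$. With the last two bounds this gives
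$$
\int_{x_2}^\infty y^2\le C\big(\mathcal E(x_2)+\hbar^2\|y\|^2+\|g\|\|y\|+\|g\|^2\big).
$$
Adding the three regions and absorbing the terms containing $\|y\|$, we find
$$
\|y\|\le C\Lambda\big(\sqrt{\mathcal E_1}+\|g\|\big). \tag{B5}
$$

**The probes.** On $\Lambda^2\le X\le\Lambda^2+2\pi$, Eq. (B2) reads $\eta_{XX}+(1+o(1))\eta=\tilde g$ with $\int|\tilde g|\,dX\le C\|g\|$. Therefore
$$
\eta=a_1\cos X+a_2\sin X+o(|a|)+O(\|g\|),
$$
where $|a|^2=a_1^2+a_2^2$ is comparable to $\mathcal E_1$. Fix a nonzero bump function $\chi\ge0$ supported in $(0,2\pi)$, and set
$$
u_c=\chi(X-\Lambda^2)\sqrt b\,\cos X,\qquad u_s=\chi(X-\Lambda^2)\sqrt b\,\sin X .
$$
Up to a fixed factor, $\langle u_c,y\rangle$ and $\langle u_s,y\rangle$ are the integrals of $\eta$ against $\chi\cos X$ and $\chi\sin X$. The Gram matrix of $\cos X$ and $\sin X$ with this weight is uniformly invertible. Thus
$$
\sqrt{\mathcal E_1}\le C\big(|\langle u_c,y\rangle|+|\langle u_s,y\rangle|+\|g\|\big),
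$$
and (B5) proves Lemma 3. ∎

## Appendix C: Modes with large eigenvalues

Let $D_A\phi=\lambda\phi$ and $H\psi=E\psi$, with both functions normalized. There are two cases:

- case $(+)$: $\lambda>\Lambda$ and $E<\mu$;
- case $(-)$: $\lambda<-\Lambda$ and $E>\mu$.

In case $(+)$, let $\chi$ be a fixed cutoff equal to $1$ on $[x_0,x_++1]$ and zero beyond $x_++2$. Then $\|Q(1-\chi)\psi\|=O(\hbar^\infty)$ by (ii).

In case $(-)$, multiply this cutoff by a smooth step that rises from $0$ at $x_0+\hbar$ to $1$ at $x_0+2\hbar$. Then $\|(1-\chi)\phi\|=O(\hbar^\infty)$. To see this, iterate (B4) with $g=0$ and nested cutoffs. In the forbidden region each step gains a factor $C\hbar^2$. On $[x_0,x_0+4\hbar]$ one has $-(\beta v^2+e)\ge c\hbar\Lambda$ and $\hbar^2\beta\chi'^2\le C\hbar$, so each step gains $C/\Lambda$.

It remains to bound $\langle\phi,\chi\psi\rangle$. Put $p_E=(1+|E-\mu|)^{1/2}$ and $\Psi=(\psi,\hbar\psi'/p_E)^T$. Then $\|\Psi\|\le C$ and
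$$
\hbar\Psi'=\Omega\Psi,\qquad\Omega=\begin{pmatrix}0&p_E\\2(V-E)/p_E&0\end{pmatrix}.
$$
For a smooth row vector $a(x)$, a direct computation gives
$$
(D-\lambda)(a\Psi)=-(Wa+\pi\mathcal La)\Psi,
$$
where
$$
W=\lambda-\frac{2\pi}\hbar\beta(E-\mu),\qquad
\mathcal La=\beta(\hbar a''+2a'\Omega+a\Omega')+\beta'(\hbar a'+a\Omega).
$$
In both cases the two terms of $W$ have the same sign on $A$. Since $\phi$ is orthogonal to the range of $D_A-\lambda$, every $a$ supported in $\operatorname{supp}\chi$ satisfies
$$
\langle\phi,a\Psi\rangle=-\pi\langle\phi,\mathcal L(a/W)\Psi\rangle. \tag{C1}
$$

Let $\ell=x-x_0+\hbar$, and consider amplitudes with $|\partial^ja|\le C_j\ell^{-j}$ for all $j$. The amplitude $(\chi,0)$ is of this type. On $\operatorname{supp}\chi$ we have $|W|\ge c|E-\mu|\ell/\hbar$. This holds in case $(+)$ because $E$ is bounded, and in case $(-)$ because $x-x_0\ge\hbar$. Consequently
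$$
|\partial^j(1/W)|\le C_j\ell^{-j}/W_0,\qquad W_0=\min_{\operatorname{supp}\chi}|W| .
$$
Also $\beta\le C\ell$, $\hbar\le\ell$, and all derivatives of $\Omega$ are $O(p_E)$. The map $a\mapsto\mathcal L(a/W)$ therefore preserves the class and gains a factor $p_E/W_0$.

In case $(+)$, $W_0\ge\lambda$ and $p_E$ is bounded. In case $(-)$, $W_0\ge c(\Lambda+p_E^2)$. Iterating (C1) $k$ times gives
$$
|\langle\phi,\chi\psi\rangle|\le C_k\lambda^{-k}\quad\text{in case }(+),\qquad
|\langle\phi,\chi\psi\rangle|\le C_k(\Lambda+p_E^2)^{-k/2}\quad\text{in case }(-).
$$
By (iii), the sum of the squares over all pairs $(\phi,\psi)$ is $O(\hbar^\infty)$. The discarded parts are $O(\hbar^\infty)$ for each of the $N$ filled states $\psi$, and for each of the polynomially many $\phi$ with $\lambda<-\Lambda$. This proves Lemma 4. ∎

## Appendix D: The first correction

We prove Theorem 2(b), using the notation of Appendix A. Put $\kappa_1=\beta''(x_0)/2$ and $\kappa_2=-2V'(x_0)/v_0^3$. Expanding (9) gives
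$$
D=D_0+\hbar D_1+O(\hbar^2),\qquad D_1=-\pi\big[\kappa_1(\partial X^2\partial+X^2)+\kappa_2X^2\big].
$$
The remainder is bounded by $C\hbar^2\mathcal N^s$ for some $s$.

**Decomposition of $D_1$.** The operators $L_\pm=(\partial\mp i)X(\partial\mp i)$ satisfy
$$
[D_0,L_\pm]=\pm2\pi iL_\pm,\qquad\{L_+,L_-\}=2(D_0^2/\pi^2-1).
$$
In terms of them,
$$
X=-\frac{D_0}{2\pi}-\frac{L_++L_-}4,\qquad\partial X^2\partial=-\frac{(L_+-L_-)^2}{16}-\frac14 .
$$
Insert these into $D_1$. A monomial with unequal numbers of $L_+$ and $L_-$ is a multiple of its own commutator with $D_0$. Collecting the other terms, we obtain
$$
D_1=d(D_0)+[T,D_0],\qquad d(\lambda)=-\frac{\kappa_1}{2\pi}(\lambda^2-\pi^2)-\frac{\kappa_2}{8\pi}(3\lambda^2-\pi^2). \tag{D1}
$$
Here $T$ is a differential operator, quadratic in $D_0$ and $L_\pm$. The polynomial $d$ vanishes identically only if $\kappa_1=\kappa_2=0$.

Fix a nonzero $u\in C_c^\infty(0,\infty)$, take $J$ large, and write $u_1=G(D_0)u=H_0^Ju_2$ as in Step 1 of Appendix A. Our test vector is $u_\hbar=G(D)(1+\hbar T)u$.

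**Action of $f(D_A)$.** By (D1), the function $(1+\hbar T+i\hbar t\,d(D_0))e^{itD_0}u$ solves $\partial_ty=iD_Ay$ up to an error $O(\hbar^2e^{C|t|})$. Integrating against the Fourier transform of $h$, as in Step 3, gives
$$
F(D_A)(1+\hbar T)u=(1+\hbar T)F(D_0)u+\hbar(F'd)(D_0)u+O(\hbar^2) \tag{D2}
$$
for $F=h$. For polynomials $F$, Eq. (D2) follows directly from (D1). By composition it holds for $F=h\tilde G=fG$. Taking $F=G$ and $F=fG$, we find
$$
u_\hbar=(1+\hbar T)u_1+\hbar(G'd)(D_0)u+O(\hbar^2),
$$
$$
f(D_A)u_\hbar=(1+\hbar T)f(D_0)u_1+\hbar\big((fG)'d\big)(D_0)u+O(\hbar^2). \tag{D3}
$$

**Action of $K$.** The operators $H_1$ converge to $H_0$ in the strong resolvent sense, and $0$ is not an eigenvalue of $H_0$. Hence $P\to P_0$ strongly.

We have $H_1=H_0-\hbar\kappa_2X+O(\hbar^2)$, with a polynomially growing remainder, and $[[X,H_0],H_0]=0$. Iterating Duhamel's formula once more in Step 2 gives
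$$
h_1(H_1)u_2=P_0u_1-\tfrac12\hbar\kappa_2\{X,h_1'(H_0)\}u_2+O(\hbar^2).
$$
Expanding $H_1^J$ instead gives
$$
h_1(H_1)u_2=PH_1^Ju_2=Pu_1-\tfrac12\hbar\kappa_2\,P\{X,JH_0^{J-1}\}u_2+O(\hbar^2).
$$
Since $\{X,h_1'(H_0)\}u_2=P_0\{X,JH_0^{J-1}\}u_2$, comparing the two yields $Pu_1=P_0u_1+o(\hbar)$.

Moreover $P_0Tu_1=TP_0u_1$. This is because $T$ is a second-order differential operator in momentum space, where $u_1$ vanishes to order $J$ at $\pm1$. Using (A2), we conclude that
$$
Ku_\hbar=(1+\hbar T)f(D_0)u_1+\hbar(fG'd)(D_0)u+o(\hbar).
$$

Subtracting this from (D3) leaves
$$
(f(D_A)-K)u_\hbar=\hbar\,(f'Gd)(D_0)u+o(\hbar).
$$
If $d\not\equiv0$, the leading vector is nonzero, because $D_0$ has absolutely continuous spectrum and $f'Gd$ has finitely many real zeros. The norm of $u_\hbar$ stays bounded, so $\|K-f(D_A)\|\ge c\hbar$. The lower bound in (5) proves Theorem 2(b). ∎
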